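\documentstyle[titlepage,12pt]{article}

\title{Saturation Time and Exponent Bounds for Driven Two--Dimensional Surface Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove bounds on the scaling exponents of the restricted solid--on--solid
growth model in two spatial dimensions. On an $L\times L$ substrate, all
initial surfaces exposed to the same deposition attempts acquire a common
shape within a mean time $O(L^3\log L)$. More precisely, the dynamic and
roughness exponents obey $1\le z\le 2+2\chi$ and $\chi\le 1/2$. No scaling
hypothesis is used. The bounds are much wider than the error bars of
simulations, and they do not determine the growth exponent.
\end{abstract}

A surface that grows by random deposition becomes rough. When the growth
velocity depends on the local slope, its large--scale behavior is expected
to follow the Kardar--Parisi--Zhang equation \cite{KPZ},
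\begin{equation}
\partial_t h=\nu\nabla^2h+\frac{\lambda}{2}(\nabla h)^2+\eta ,
\end{equation}
with $\eta$ a short--ranged noise. The width on a substrate of size $L$ is
then expected to have the form \cite{FV}
\begin{equation}
w(L,t)\sim L^{\chi}f(t/L^{z}),
\end{equation}
so that it grows as $t^\beta$, $\beta=\chi/z$, and saturates after a time of
order $L^z$.

\medskip
In $d=2+1$ the values of the exponents come from simulations. For the
restricted solid--on--solid (RSOS) model \cite{KK}, Ala--Nissila and
Ven\"al\"ainen \cite{AV} found $\beta=0.240(2)$, $\chi=0.387(2)$ and
$z\approx1.61$, in agreement with Forrest and Tang \cite{FT}. Pagnani and
Parisi \cite{PP} later obtained $\chi=0.3869(4)$. Such measurements of the
saturated width presuppose that the steady state has been reached.

\medskip
Much less has been proved. Sudijono \cite{Sud} showed that the RSOS height
has variance at most $t$, and Chatterjee \cite{Cha} obtained $O(t/\log t)$
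for a variant of the model. A power saving is known for isotropic
first--passage percolation \cite{BSS,AB}. A recent survey \cite{LGO} quotes
$0\le\chi\le2/3$ as the range that follows from the mathematical results on
first--passage percolation. Polynomial mixing times are known for reversible
surface dynamics \cite{CMT}, but we know of no polynomial bound on the
saturation time of RSOS growth.

\medskip
The purpose of this note is to prove such a bound. Let $\Lambda$ be the
periodic $L\times L$ lattice, $L\ge5$. Each site carries an independent
Poisson clock of rate one. When it rings, the height there increases by one,
provided that no neighboring height is lower. Neighboring heights thus differ
by at most one. The {\it shape} of a surface is the surface up to an additive
constant, and its {\it range} is ${\rm osc}\,h=\max h-\min h\le L$. Let $R_L$
be the mean range in the steady state. Let $\tau_L$ be the first time at
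which all initial surfaces, driven by the same clocks, have the same shape.
They keep a common shape from then on.

\medskip
{\bf Theorem.} {\it There is an absolute constant $C$ such that, with
$t_L=CL^2(R_L+\log L)^2$,
\begin{equation}
P(\tau_L>kt_L)\le(7/8)^k,\qquad k=1,2,\ldots,
\label{sync}
\end{equation}
and
\begin{equation}
R_L\le C\sqrt{L\log L},\qquad w^2(L,\infty)\le CL\log L .
\label{rough}
\end{equation}
In particular $E\tau_L=O(L^3\log L)$. Moreover $P(\tau_L\ge L/4)\to1$ as
$L\to\infty$.}

\medskip
If $z$ and $\chi$ denote the upper limits of $\log E\tau_L/\log L$ and
$\log R_L/\log L$, the theorem gives
\begin{equation}
1\le z\le 2+2\chi\le3 .
\label{exps}
\end{equation}
We prove (\ref{rough}) by following the growth along oblique columns. We then
prove (\ref{sync}) by showing that the surface forgets its initial shape once
its overall level has become uncertain by more than its range.

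\medskip
First, we place the model in a slightly larger family. Let $S$ be a set of
four nonzero vectors generating $\Lambda$. An $S$--surface is an integer
function with $g(y)\le g(y+a)+1$ for all $a\in S$. A ring at $y$ acts by
\begin{equation}
g(y)\longmapsto 1+\min_{a\in S\cup\{0\}}g(y+a).
\label{rule}
\end{equation}
The RSOS model has $S=\{\pm e_1,\pm e_2\}$, and we write $h$ for its height.
We also use, for each unit lattice vector $e$, the set
\[
S_e=\{e,\;2e,\;e+e',\;e-e'\},
\]
where $e'$ is a unit vector perpendicular to $e$. Since $L\ge5$, the sets
$S_e$ and $-S_e$ are disjoint.

\medskip
Two known representations will be needed. The first uses waiting times
\cite{TKW}. Start from $g=0$, and let $T(y,n)$ be the time at which $g(y)$
reaches $n$. Because the clocks have no memory,
\begin{equation}
T(y,n)=\xi(y,n)+\max_{a\in S\cup\{0\}}T(y+a,n-1),\qquad T(y,0)=0,
\label{wait}
\end{equation}
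with independent exponential variables $\xi$ of mean one. Thus $T(y,n)$ is a
maximum of $5^n$ sums of $n$ exponentials. As $Ee^{\xi/2}=2$,
\begin{equation}
P\big(g(y,6n)<n\big)\le(10e^{-3})^n\le2^{-n}.
\label{speed}
\end{equation}

\medskip
The second is a variant of the path formula of Ref.~\cite{Sud}. A {\it path}
is a piecewise constant function $\gamma$ from $[0,t]$ to $\Lambda$. It makes
finitely many jumps, each from a site $y+a$ to $y$ with $a\in S$, at interior
times at which no clock rings. Its {\it cost} is the number of jumps plus the
number of rings it passes through. Then
\begin{equation}
g(y,t)=\min_{\gamma:\ \gamma(t)=y}\big[g(\gamma(0),0)+{\rm cost}(\gamma)\big].
\label{path}
\end{equation}
Indeed, between rings a jump cannot lower the minimum, by the height
restriction. Just after a ring at $y$, a path reaches $y$ either through the
ring or by a jump. Both cost one, which reproduces (\ref{rule}). By
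(\ref{path}), the dynamics preserves order and commutes with the addition of
constants.

\medskip
Call a unit time interval a {\it reset} if its rings consist of $J$
successive sweeps through all sites except the origin. If $J=J(L)$ is large,
no site $y\ne0$ can grow at the end of a reset, whatever the surface was
before it. Each such $y$ then has $g(y+a)=g(y)-1$ for some $a\in S$. Descending
in this way to the origin, and using the height restriction, we see that
$g(y)-g(0)$ is the least number of steps in $S$ leading from $y$ to $0$.
Hence the heights after a reset depend on the earlier history only through
$g(0)$.

Resets have positive probability. The shape therefore converges in law to a
unique steady state, which is translation invariant. By (\ref{speed}), the
steady growth velocity lies between $1/6$ and $1$. By lattice symmetry the
four models $S_e$ have the same velocity, which we call $v$.

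\medskip
Next, we show that in the steady state of the model $S_e$,
\begin{equation}
E\exp\big\{\lambda\,[g(0,s)-g(0,0)-vs]\big\}\le e^{4\lambda^2s},
\qquad |\lambda|\le1,\ s\ge0 .
\label{incr}
\end{equation}
Start from the flat surface, fix $t$, and set
\[
u=t+s,\qquad \Psi=g(0,t),\qquad \Phi=g(0,u),\qquad X=\Phi-\Psi .
\]
The ring times and the time $t$ cut $(0,u)$ into intervals, which we call
{\it gaps}. Insert one extra ring at site $y$ and time $r$, and let $p(y,r)$
and $q(y,r)$ be the resulting increases of $\Psi$ and $\Phi$. Only the order
of the rings matters, so $p$ and $q$ are constant in $r$ on each gap.

By (\ref{path}), both take the values 0 and 1. Moreover $q=1$ on a gap exactly
when every optimal path for $\Phi$ stays at $y$ throughout that gap. The same
holds for $p$ and $\Psi$, with $p=0$ for $r>t$. In particular, at any time at
most one site has $q=1$. We call $(p,q)$ the {\it state} at $(y,r)$, and follow
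it as $r$ increases at fixed $y$. Its changes are restricted in two ways.

\medskip
(i) {\it Over all sites together, there is at most one change between the
state $(1,1)$ and the states $(0,1)$, $(1,0)$.}

Suppose that the state at $(y,r)$ is $(1,1)$. The optimal paths for $\Psi$
and for $\Phi$ all pass through this point. Their restrictions to $[0,r]$ are,
in both cases, exactly the optimal paths for $g(y,r)$. Hence $p=q$ everywhere
before time $r$. Let $r^*$ be the supremum of the times at which $(1,1)$
occurs. Before $r^*$ only $(0,0)$ and $(1,1)$ occur, and after $r^*$ the state
$(1,1)$ does not occur. A change of the stated kind can thus happen only at
$r^*$, and only at the one site that has $q=1$ just before $r^*$.

\medskip
(ii) {\it There is no direct change between $(1,0)$ and $(0,1)$.}

Since $q$ does not change at time $t$, such a change at site $y$ would happen
at the time $r$ of a ring, say at site $y'$. Suppose that it goes from $(1,0)$
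to $(0,1)$. All optimal paths for $\Psi$ stay at $y$ in the gap before $r$,
but one of them leaves $y$ in the gap after $r$. Move its first jump in that
gap to just before $r$. The new path cannot be optimal, so its cost has
increased. This is possible only if the jump leads to $y'$. Hence
$y-y'\in S_e$.

Likewise, all optimal paths for $\Phi$ stay at $y$ in the gap after $r$, but
one of them arrives at $y$ in the gap before $r$. Postponing its last jump in
that gap until just after $r$ must increase the cost. That jump therefore
comes from $y'$, and $y'-y\in S_e$. This contradicts
$S_e\cap(-S_e)=\emptyset$. The reverse change is excluded by exchanging
$\Psi$ and $\Phi$.

\medskip
Now let $f(x)=e^{\lambda x}$. For a site $y$ and a ring time $r$, write
$X_\mp$ and $\Phi_\mp$ for the values of $X$ and $\Phi$ when the extra ring at
$y$ is placed just before or just after $r$. Define
\begin{equation}
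\Sigma=\sum_y\ \sum_{{\rm ring\ times}\ r<u}
\frac{f(X_-)+f(X_+)}{2}\,(\Phi_+-\Phi_-).
\label{sigma}
\end{equation}
This is integrable, since $X$ is at most the number of rings. The Mecke
formula \cite{LP} states that the mean of a sum over the points of a
unit--rate Poisson process is the integral of the mean with one point added.
It gives
\[
E\Sigma=\int_0^u dr\sum_{y,y'}E\left[
\frac{f(X^{yy'})+f(X^{y'y})}{2}\,(\Phi^{y'y}-\Phi^{yy'})\right].
\]
Here the superscript $yy'$ means that two extra rings are inserted at time
$r$, first at $y$ and then at $y'$. The summand is antisymmetric in $y$ and
$y'$, so $E\Sigma=0$.

\medskip
We can also evaluate $\Sigma$ for each realization. Put
$d_\pm=f(X\pm1)-f(X)$ and $\delta=\max(|d_+|,|d_-|)$. In state $(p,q)$ the
extra ring replaces $X$ by $X+q-p$. Let $V$ equal $d_+/2$ in the state $(0,1)$
and zero in the other states. Let $\Delta q$ and $\Delta V$ be the increments
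at a change of state. A change at time $t$ has $\Delta q=0$ and may be included
in (\ref{sigma}) with contribution zero.

A change to or from $(0,0)$ contributes exactly $f(X)\Delta q+\Delta V$ to
$\Sigma$. A change between $(1,1)$ and $(0,1)$ or $(1,0)$ contributes the same
expression with an error of at most $\delta/2$. By (i) this error occurs at
most once, and by (ii) there are no other changes. The increments telescope
at each site, and the total increment of $V$ over all sites is at most
$\delta/2$ in absolute value. Therefore
\[
\big|\Sigma-f(X)(I_u-I_0)\big|\le\delta ,
\]
where $I_u=\sum_yq(y,u-)$ and $I_0=\sum_yq(y,0+)$ take the values 0 and 1.
Taking expectations, we obtain
\begin{equation}
\big|E[e^{\lambda X}I_u]-E[e^{\lambda X}I_0]\big|
\le(e^{|\lambda|}-1)\,Ee^{\lambda X}.
\label{key}
\end{equation}

\medskip
Let $t\to\infty$ at fixed $L$ and $s$, and let $m(s)$ be the steady--state
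value of $Ee^{\lambda X}$. The variable $I_u$ indicates that the origin is able
to grow at time $u$. Hence $EI_u\to v$, and by the Markov property
$(e^\lambda-1)E[e^{\lambda X}I_u]\to m'(s)$. The case $\lambda=0$ of
(\ref{key}) shows that $EI_0\to v$ as well.

With probability tending to one, there is a reset in $(0,t/2)$ and another in
$(t/2,t)$. On this event $I_0$ is determined by the rings before $t/2$, and $X$
by the rings after $t/2$. Also $X$ is bounded by a Poisson variable of mean
$s$. It follows that $E[e^{\lambda X}I_0]\to v\,m(s)$. Thus (\ref{key}) yields
\[
\frac{m'(s)}{m(s)}\le v(e^\lambda-1)+(e^{|\lambda|}-1)^2
\le v\lambda+4\lambda^2 ,
\]
and integration in $s$ proves (\ref{incr}).

\medskip
To pass from growth in time to roughness in space, let $T$ be the waiting
times (\ref{wait}) of the RSOS model. The array $T(y+ne,n)$ satisfies
(\ref{wait}) with $S=S_e$. Consequently
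$g^e(y,t)=\max\{n:T(y+ne,n)\le t\}$ has the law of the model $S_e$ started
flat, and
\begin{equation}
g^e(y,t)\ge n\quad\Longleftrightarrow\quad h(y+ne,t)\ge n .
\label{oblique}
\end{equation}
Put $U=18\sqrt{L\log L}$. Consider the event that
\begin{equation}
|g^e(y,t+s)-g^e(y,t)-vs|\le U
\label{good}
\end{equation}
for all four $e$, all $y$, and all integers $1\le s\le3L$. By (\ref{incr})
with $\lambda=\pm U/(24L)$, each of these $12L^3$ inequalities fails with
limiting probability at most $2e^{-U^2/(48L)}$ as $t\to\infty$. The event thus
fails with limiting probability at most $24L^{-15/4}$.

\medskip
Suppose that (\ref{good}) holds, and let $x'=x+re$ with $0\le r<L$. Write
$n=h(x,t)$ and $n'=h(x',t)$. We claim that
\begin{equation}
n-n'\le2U+4 .
\label{row}
\end{equation}
This is clear if $r<2U+2$. Otherwise set
\[
s=\lfloor r/(2v)\rfloor\le3L,\qquad k=\lfloor r/2-1-U\rfloor\ge0,\qquad j=r-k ,
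\]
so that $r/2-1\le vs\le r/2$. By (\ref{oblique}), $g^e(x-ne,t)\ge n$. Then
(\ref{good}) gives $g^e(x-ne,t+s)\ge n+k$, that is,
\[
h(x+ke,t+s)\ge n+k .
\]
Similarly, with $y'=x'+(n'+1)e$ we have $g^{-e}(y',t)\le n'$. Hence
$g^{-e}(y',t+s)\le n'+r/2+U<n'+1+j$, that is,
\[
h(x'-je,t+s)\le n'+j .
\]
The two sites coincide, so $n-n'\le j-k\le2U+4$, as claimed.

Any two sites are connected by one horizontal and one vertical move. By
(\ref{row}), the steady--state range is therefore at most $4U+8$, except with
probability $24L^{-15/4}$. Since the range never exceeds $L$, and bounds the
width, this proves (\ref{rough}).

\medskip
We now turn to the saturation time. From here on, only the RSOS model is
used. Let $M(x,y)$ be the least cost of a path from $x$ at time $0$ to $y$ at
time $t$, and let $F_t=\min_{x,y}M(x,y)$. By (\ref{path}), $\min_xM(x,y)$ is
the height $h(y,t)$ grown from the flat surface, and $F_t$ is its lowest value.

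Let $\tilde h$ be a steady--state surface with minimum zero at time $0$, driven
by the same clocks. Then $h\le\tilde h\le h+{\rm osc}\,\tilde h(\cdot,0)$ at all
times. Hence $E\,{\rm osc}\,h(\cdot,t)\le2R_L$ for every $t$. By time reversal,
the same bound holds for the range of $\min_yM(x,y)$. With $D=200R_L+1$,
Markov's inequality shows that the event
\begin{equation}
\min_xM(x,y)\le F_t+D\ \ {\rm for\ all}\ y,\qquad
\min_yM(x,y)\le F_t+D\ \ {\rm for\ all}\ x
\label{ends}
\end{equation}
has probability at least $0.98$.

\medskip
Next, we choose $t$ so large that $F_t$ is spread over a scale greater than
$D$. This is done by a small change of the clock rate, a standard way of
bounding fluctuations from below \cite{WA,Cha2}. Put
\[
n=\lceil 2D+2\log_2L+7\rceil,\qquad s=6n,\qquad t=(150Ln)^2 .
\]
By (\ref{speed}) and monotonicity, $F_{t+s}\ge F_t+2D$ except with probability
$L^22^{-n}<0.01$.

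On the other hand, $F_t$ depends only on the ordered list of the sites that
ring. This list has independent uniform entries and a Poisson length of mean
$L^2t$. The relative entropy of the Poisson law of mean $\mu'$ with respect to
that of mean $\mu$ is at most $(\mu'-\mu)^2/\mu$. By Pinsker's inequality, the
laws of $F_t$ and $F_{t+s}$ are therefore within total variation distance
$Ls/\sqrt{2t}<0.03$. Combining the two estimates, for every $b$,
\[
P(F_t\le b+2D)\le P(F_{t+s}\le b+2D)+0.03\le P(F_t\le b)+0.04 .
\]
If $b$ is the least integer with $P(F_t\le b)\ge1/2$, it follows that
\begin{equation}
P(F_t\le b)\le0.54,\qquad P(F_t\le b-2D)\ge0.46 .
\label{spread}
\end{equation}

\medskip
Say that two paths {\it meet} if they occupy the same site during some time
interval of positive length. We claim that
\begin{equation}
P({\rm two\ paths\ of\ cost}\le b\ {\rm exist\ that\ do\ not\ meet})
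\le P(F_t\le b)^2 .
\label{bk}
\end{equation}
We use the van den Berg--Kesten inequality \cite{BK}, which has also served to
limit disjoint geodesics in planar models \cite{BHS}. It states that two
decreasing events of finitely many independent Bernoulli variables occur on
disjoint sets of variables with probability at most the product of their
probabilities.

Divide the time axis of each site into $N$ equal cells, and record which cells
contain a ring. Let $F^{(N)}$ be the least cost of a path that jumps only at
cell boundaries, at most once at each, and pays one for every nonempty cell
that it visits. The event $\{F^{(N)}\le b\}$ is decreasing, and is guaranteed
by the empty cells on any one path of cost at most $b$.

For almost every realization and all large $N$, no cell contains two rings.
For large $N$, rounding the jump times of a given path to cell boundaries also
preserves its cost. Hence $F^{(N)}=F_t$ eventually. Rounding turns two paths
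that do not meet into paths that visit disjoint sets of cells. Applying the
inequality and letting $N\to\infty$ proves (\ref{bk}).

\medskip
If $F_t\le b-2D$ and the event in (\ref{bk}) does not occur, then
\begin{equation}
{\rm any\ two\ paths\ of\ cost\ at\ most}\ F_t+2D\ {\rm meet}.
\label{meet}
\end{equation}
By (\ref{spread}) and (\ref{bk}), the events (\ref{ends}) and (\ref{meet})
hold together with probability at least
\[
0.46-0.54^2-0.02>1/8 .
\]
Assume that they do. Given $x$ and $y$, there is a path starting at $x$ and a
path ending at $y$, each of cost at most $F_t+D$. They meet, and we exchange
their continuations at a meeting point. The two new paths have total cost at
most $2F_t+2D$, and each costs at least $F_t$. One of them joins $x$ to $y$.
Thus $M(x,y)\le F_t+2D$ for all $x$ and $y$.

By (\ref{meet}), the optimal paths for any two pairs $(x,y)$ and $(x',y')$
therefore meet. Exchanging continuations again gives
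\[
M(x,y')+M(x',y)\le M(x,y)+M(x',y').
\]
Interchanging $y$ and $y'$ gives the opposite inequality. Hence
$M(x,y)=M(x,0)+M(0,y)-M(0,0)$, and for every initial surface $h_0$ the formula
(\ref{path}) becomes
\begin{equation}
h(y,t)=M(0,y)+\min_x\big[h_0(x)+M(x,0)-M(0,0)\big].
\end{equation}
The shape at time $t$ does not depend on $h_0$. Successive time intervals of
length $t$ are independent, and $t\le CL^2(R_L+\log L)^2$. This proves
(\ref{sync}).

\medskip
Finally, for the lower bound, compare the flat surface with the cone whose
height is the lattice distance to the origin. Choose $y$ at distance at least
$L-1$ from the origin, and let $N_0$ and $N_y$ count the rings at the two sites
up to time $L/4$. At that time $h(y)-h(0)$ is at most $N_y$ for the first
surface and at least $L-1-N_0$ for the second. The sum $N_0+N_y$ is Poisson
with mean $L/2$, so the two shapes differ with probability tending to one. This
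completes the proof of the theorem.

\medskip
To summarize, we have bounded the saturation time and the saturated roughness
of two--dimensional RSOS growth without assuming the scaling form (2), the
relation $z+\chi=2$, or any curvature of the growth velocity as a function of
slope. By (\ref{sync}), the law of the shape at time $t$ is within total
variation distance $(7/8)^{\lfloor t/t_L\rfloor}$ of the steady state, whatever
the initial surface. In particular,
\[
|w^2(L,t)-w^2(L,\infty)|\le L^2(7/8)^{\lfloor t/t_L\rfloor},
\]
so a run of length $O(L^3\log^2L)$ is guaranteed to measure the saturated
width used in Refs.~\cite{AV,PP}. For comparison, the trivial bound $R_L\le L$
in (\ref{sync}) would give only $z\le4$. That value parallels the lower bound
$1/4$ of Licea, Newman and Piza \cite{LNP} on a wandering exponent of
three--dimensional first--passage percolation.

These results fall short of fixing the exponents. They do not sharpen the
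numerical values in Table 1, and they give no new unconditional bound on
$\beta$. They imply $\beta\le1/3$ only if one assumes (2) and $z+\chi=2$, which
we have not proved.

\begin{table}[htb]
\small\centering
\begin{tabular}{l|c|c}
\hline\hline
Exponent & Published simulations & Proved here\\
\hline
$\chi$ & 0.387(2) \cite{AV}, \ 0.3869(4) \cite{PP} & $\chi\le1/2$\\
$z$ & 1.61(2) \cite{AV} & $1\le z\le2+2\chi\le3$\\
$\beta$ & 0.240(2) \cite{AV} & no new bound\\
\hline\hline
\end{tabular}
\caption{Exponents of RSOS growth in $d=2+1$. In the last column, $\chi$ and
$z$ are defined by the mean range $R_L$ and the time $\tau_L$, as in
Eq.~(\ref{exps}).}
\end{table}

\begin{thebibliography}{99}

\bibitem{KPZ} M. Kardar, G. Parisi, and Y.--C. Zhang, Phys. Rev. Lett.
{\bf 56}, 889 (1986).

\bibitem{FV} F. Family and T. Vicsek, J. Phys. A {\bf 18}, L75 (1985).

\bibitem{KK} J. M. Kim and J. M. Kosterlitz, Phys. Rev. Lett. {\bf 62}, 2289
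(1989).

\bibitem{AV} T. Ala--Nissila and O. Ven\"al\"ainen, arXiv:cond-mat/9406007
(1994).

\bibitem{FT} B. M. Forrest and L.--H. Tang, Phys. Rev. Lett. {\bf 64}, 1405
(1990).

\bibitem{PP} A. Pagnani and G. Parisi, Phys. Rev. E {\bf 92}, 010101 (2015).

\bibitem{Sud} T. Sudijono, arXiv:2304.07160 (2023).

\bibitem{Cha} S. Chatterjee, arXiv:2103.09199 (2021).

\bibitem{BSS} R. Basu, V. Sidoravicius, and A. Sly, arXiv:2604.01214 (2026).

\bibitem{AB} S. Armstrong and A. Bou--Rabee, arXiv:2610.42124 (2026).

\bibitem{LGO} L. C. Lapas, M. S. Gomes--Filho, and F. A. Oliveira,
arXiv:2611.26166 (2026).

\bibitem{CMT} P. Caputo, F. Martinelli, and F. L. Toninelli, arXiv:1101.4190
(2011).

\bibitem{TKW} L.--H. Tang, J. Kert\'esz, and D. E. Wolf, J. Phys. A {\bf 24},
L1193 (1991).

\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process}
(Cambridge University Press, 2017), Theorem 4.1.

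\bibitem{WA} J. Wehr and M. Aizenman, J. Stat. Phys. {\bf 60}, 287 (1990).

\bibitem{Cha2} S. Chatterjee, Ann. Probab. {\bf 47}, 2140 (2019).

\bibitem{BK} J. van den Berg and H. Kesten, J. Appl. Probab. {\bf 22}, 556
(1985).

\bibitem{BHS} R. Basu, C. Hoffman, and A. Sly, Commun. Math. Phys. {\bf 389},
1 (2022).

\bibitem{LNP} C. Licea, C. M. Newman, and M. S. T. Piza, Probab. Theory Relat.
Fields {\bf 106}, 559 (1996).

\end{thebibliography}

\end{document}
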